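\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{All symmetries of a class of integrable lattices\\ and the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all rational autonomous symmetries of Svinin's $l$-field lattices with $b=m+(l-1)n\ne0$, including the non-evolutionary ones. For $b>0$ they are the KP flows and, in one series, a constant translation of a field. For $b<0$ there is exactly one further family of flows. We also prove that a lattice is the orbit of an invertible differential substitution in finitely many fields if and only if $b>0$, even when Miura transformations are allowed. This decides a conjecture of Svinin.
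\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili (KP) hierarchy consists of the Lax equations
\begin{equation}
\partial_j\cQ=[(\cQ^j)_+,\cQ],\qquad \cQ=\partial+\sum_{k\ge1}U_k\partial^{-k}.
\label{kp}
\end{equation}
Its rational reductions \cite{krichever} are hierarchies of evolution equations in finitely many fields. Many of them have a discrete symmetry, that is, an invertible substitution in the fields and their derivatives which preserves every flow. The orbit of such a substitution is a lattice, the standard instances being those of Toda and Volterra \cite{afgz}. Fairlie and Leznov \cite{fl} proposed to recover the hierarchy from the substitution, as the set of all evolution equations invariant under it. They left the general solution of the resulting functional equation open.

Svinin \cite{s1} constructed a class of $l$-field lattices labelled by integers $(n,m,l)$. Most of them cannot be solved for the derivatives. He showed that each lattice carries a chain of KP Lax operators, that a group $\cG$ with generators $s_1,s_2$ acts on this chain, and that the KP flows are compatible with the lattice. He conjectured that, up to Miura transformations, every lattice of the class underlies a differential hierarchy with $s_1$ and $s_2$ as discrete symmetries. For the one-field lattices with $m\ge1$ this was done in \cite{s2}. Later papers placed the class inside the Darboux--KP chain, related it to rational reductions \cite{s3,s4}, and made one-field flows explicit \cite{s5}. The difference Lax operators involved go back to Kupershmidt \cite{kup}, and the one-field lattices reappear in the fractional Volterra hierarchy \cite{lzz}.

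These works construct symmetries but do not show that there are no others. The closest result of that kind known to us is due to Carpentier \cite{carp}. For a family of difference operators which includes ours when $b>0$, he proves that a flow \emph{of Lax form}, with a polynomial auxiliary operator, comes from powers of the Lax operator. For scalar evolutionary lattices the symmetry approach \cite{yamilov,adler} bounds the symmetries through their leading coefficients. In the present class this covers the Volterra and Bogoyavlensky lattices, for which we claim nothing new.

In this paper we prove converses to the results of \cite{s1}. Everything depends on the sign of $b=m+(l-1)n$. Theorem 1 gives a basis of all rational autonomous symmetries for $b\ne0$. No Lax form is assumed, and the order and the number of fields are arbitrary. Theorem 2 shows that Svinin's conjecture, with discrete symmetries understood as above, is true for $b>0$ and false for $b\le0$. Together they solve the equation of Fairlie and Leznov, in rational functions, for every substitution in the class. Theorem 3 shows that, apart from a constant translation, $\cG$ contains all regular automorphisms of the lattice.

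Two earlier ideas underlie the proof. The first, that a symmetry is determined by its linear part, belongs to the perturbative symmetry approach \cite{sw,mnw}. The second, that wave resonances constrain this linear part, belongs to Zakharov and Schulman \cite{zs}. We show that here the resonances give a cocycle identity on the fibres of one rational function, and that this identity can be solved completely.

Section 2 recalls the lattices and their flows. Section 3 studies the linearization at a constant solution. Section 4 classifies the symmetries, and section 5 treats the discrete symmetries.

\section{The lattices and their flows}

We first fix notation. The fields $a_0,\dots,a_{l-1}$ depend on $i\in\Z$ and $x$. The symbol $\partial$ or a prime denotes the $x$-derivative, and $E$ is the shift $i\mapsto i+1$. For $j\in\Z$ put $P_j(\xi)=(\xi^j-1)/(\xi-1)$. Let $n\ge1$, $m\le n-1$, $l\ge1$, and
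\[
d=n-m\ge1,\qquad b=m+(l-1)n,\qquad d+b=ln .
\]
The integer $b$ is denoted $\overline m$ in \cite{s1}. Set
\[
R=P_n(E)a_0,\quad u_0=P_d(E)a_0,\quad u_k=a_k\ \ (1\le k\le l-1),\quad u_{-1}=1,\quad u_l=0,
\]
and write $w=u_{l-1}$. Svinin's lattice is
\begin{equation}
u_k'=u_k\cdot(1-E^{-m-kn})R+(E^n-1)u_{k+1},\qquad k=0,\dots,l-1.
\label{lat}
\end{equation}
For $k=-1$ this relation is an identity. If $g=\gcd(n,m)>1$, the equations for $P_g(E)a_0,a_1,\dots,a_{l-1}$ split into $g$ independent copies of the lattice $(n/g,m/g,l)$. We therefore assume throughout that $\gcd(n,m)=1$. Then $n$ is also prime to $b$ and $d$, and the group $\cG$ generated by $s_1=E^m$ and $s_2=E^n$ consists of all powers of $E$.

Let $\cA$ be the $\C$-algebra generated by the $a_k(i)$ and their derivatives, subject to (\ref{lat}) and its derivatives. Let $\cF$ be its field of fractions. Fix a \emph{window} of $d-1$ consecutive sites. The equation with $k=0$ expresses every $a_0'(i)$ through the fields and the derivatives in the window, and imposes nothing else. Hence $\cA$ is the polynomial ring in the \emph{coordinates}
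\[
a_k(i)\quad(0\le k<l,\ i\in\Z),\qquad a_0^{(j)}(i)\quad(j\ge1,\ i\mbox{ in the window}).
\]
Each $a_k^{(j)}(i)$ is a polynomial in coordinates of derivative order at most $j$.

A \emph{symmetry} is a $\C$-linear derivation $X$ of $\cF$ commuting with $E$ and $\partial$. Equivalently, the $X(a_k)$ form a solution of the linearized lattice which is rational in finitely many coordinates and has no explicit dependence on $i$ and $x$. We now list the symmetries which will turn out to form a basis.

The KP flows were defined in \cite{s1}. Put $H_i=\partial-R(i)$. Define $H_i^{[t]}$ for $t\in\Z$ by $H_i^{[0]}=1$ and $H_i^{[t+1]}=H_{i+tn}H_i^{[t]}$, and let
\begin{equation}
F_i=\sum_{k=-1}^{l-1}u_k(i+b)H_i^{[l-1-k]} .
\label{F}
\end{equation}
The operators $H_i$ and $F_i$ are monic of orders $1$ and $l$. Their subleading coefficients are $-P_n(E)a_0(i)$ and $-P_b(E)a_0(i)$. Comparing the coefficients of the $H_i^{[t]}$ shows that (\ref{lat}) is equivalent to
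\begin{equation}
F_{i+n}H_i=H_{i+b}F_i .
\label{sq}
\end{equation}
The operator $M_i=(H_i^{[b]})^{-1}F_{i+(n-1)b}\cdots F_{i+b}F_i$ is monic of order $d$ with zero subleading coefficient. Its monic $d$th root is the KP Lax operator $\cQ_i$. By (\ref{sq}), $\cQ_{i+n}H_i=H_i\cQ_i$ and $\cQ_{i+b}F_i=F_i\cQ_i$. For $j\ge1$ set
\begin{equation}
\partial_jH_i=(\cQ_{i+n}^j)_+H_i-H_i(\cQ_i^j)_+,\qquad
\partial_jF_i=(\cQ_{i+b}^j)_+F_i-F_i(\cQ_i^j)_+ .
\label{flows}
\end{equation}
Replacing $(\cQ^j)_+$ by $-(\cQ^j)_-$ does not change the right-hand sides. They are therefore differential operators of orders at most $0$ and $l-1$, with leading coefficients $-(E^n-1)\res\cQ_i^j$ and $-(E^b-1)\res\cQ_i^j$. So they come from a unique variation of the fields, in which $\partial_ja_0(i)=(E-1)\res\cQ_i^j$. This variation preserves (\ref{sq}). Thus $\partial_j$ is a polynomial symmetry, and it acts on $\cQ_i$ by (\ref{kp}). If $b\le0$, then $M_i$ is a differential operator, and $\partial_j=0$ whenever $d$ divides $j$.

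For $b<0$ the usual Lax construction gives a second family. The lattice is the equation $L'=[A,L]$ for
\[
L=\sum_{k=-1}^{l-1}u_kE^{-m-kn}=E^d+\dots+wE^{-b},\qquad A=E^n+R .
\]
The operator $L^n$ is a polynomial in $E^n$ whose lowest coefficient is a product of shifts of $w$. Expand $L^{-nj}$ in increasing powers of $E^n$, and let $C_j=\dots+\gamma_jE^{-n}$ be the sum of the terms with negative exponents. Define the \emph{negative flows} by
\begin{equation}
\partial_{-j}L=[C_j,L],\qquad \partial_{-j}a_0=(1-E)\gamma_j,\qquad j\ge1.
\label{neg}
\end{equation}
Since $[C_j,L]=[C_j-L^{-nj},L]$, only the powers $E^{-m-kn}$ with $0\le k<l$ occur in it. The top coefficient is $(1-E^d)\gamma_j$, so the two formulas agree. The negative part of $(L^{-nj})'=[A,L^{-nj}]$ gives
\begin{equation}
\partial_{-j}A=C_j'-[A,C_j].
\label{zc}
\end{equation}
By the Jacobi identity, $(\partial_{-j}L)'=[\partial_{-j}A,L]+[A,\partial_{-j}L]$. Hence $\partial_{-j}$ is a symmetry.

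Finally, if $n=1$ and $m\le0<b$, the translation $a_{-m}\mapsto a_{-m}+c$ preserves (\ref{lat}). We denote its generator by $Z$.

\medskip
{\bf Example 2.1} The triple $(n,m,l)=(1,0,2)$ gives the Toda lattice. The triples $(n,n-1,1)$ with $n\ge2$ give the Volterra and Bogoyavlensky lattices. The triple $(1,-1,1)$ gives the dressing chain $(a_0+Ea_0)'=a_0^2-(Ea_0)^2$. Here $b=-1$, and $\partial_{-1}a_0(i)=1/u_0(i-1)-1/u_0(i)$ is its known symmetry of Volterra type (cf.\ \cite{sy}).

\section{Linearization at a constant solution}

Any constants solve (\ref{lat}). We use the constant solution $\bar a$ with $\bar u_k=\binom{l}{k+1}$, for which
\[
\sum_{k=-1}^{l-1}\bar u_ky^{l-1-k}=\phi(y):=(1+y)^l .
\]
Let $\cO\subset\cF$ be the local ring at $\bar a$, with maximal ideal $\fm$, and let $\cV=\fm/\fm^2$. Then $\fm^r/\fm^{r+1}=\Sym^r\cV$. The space $\cV$ is a module over $\Lambda=\C[\xi^{\pm1},\kappa]$, where $\xi$ acts as $E$ and $\kappa$ as $\partial$. It has $l$ generators and $l$ relations, the latter being the linearized equations (\ref{lat}). Let $J(\xi,\kappa)$ be their matrix. Its determinant is
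\begin{equation}
\Delta=P_d(\xi)\kappa^l-P_n(\xi)\sum_{k=0}^{l-1}\bar u_k(1-\xi^{-m-kn})(\xi^n-1)^k\kappa^{l-1-k}.
\label{Delta}
\end{equation}
This formula holds at every constant solution. Let $\Gamma\subset\C^*\times\C$ be the curve $\Delta=0$.

A \emph{wave} is a nonzero solution of the linearized equations proportional to $\xi^ie^{\kappa x}$, that is, a nonzero vector in $\ker J(\xi,\kappa)$. Let $\rho$ and $\delta u_k$ be the amplitudes of $R$ and $u_k$ in it, and let $\chi(y)=\sum_{k\ge0}\delta u_ky^{l-1-k}$. The linearized equations say that
\begin{equation}
\bigl(\kappa-(\xi^n-1)y\bigr)\chi(y)=\rho\bigl(\phi(y)-\xi^{-b}\phi(\xi^ny)\bigr).
\label{wave}
\end{equation}
For $\xi^n\ne1$ put $q=\kappa/(\xi^n-1)$ and $p=\xi^nq$. Then
\begin{equation}
(\xi-1)\Delta=(\xi^n-1)^l\bigl(\xi^{-b}\phi(p)-\phi(q)\bigr).
\label{Delta2}
\end{equation}
By (\ref{wave}), at a point of $\Gamma$ with $\xi^n\ne1$ there is exactly one wave with $\rho=1$. It spans $\ker J$ and depends regularly on the point.

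Introduce the rational function
\[
\Phi(y)=y^{-b}(1+y)^{ln}.
\]
Call a pair $(p,q)$ \emph{admissible} if $p\ne q$ and $\Phi(p)=\Phi(q)\ne0,\infty$. For $b\ne0$, the points of $\Gamma$ with $\xi^n\ne1$ and $\kappa\ne0$ correspond bijectively to admissible pairs by
\begin{equation}
\kappa=p-q,\qquad \xi^n=p/q,\qquad \xi^b=\phi(p)/\phi(q).
\label{pq}
\end{equation}
These formulas determine $\xi$ rationally, because $\gcd(n,b)=1$.

\medskip
{\bf Proposition 1.} {\it (a) For generic $\xi$ the polynomial $\Delta$ has $l$ distinct roots $\kappa$. On no component of $\Gamma$ is $\xi$ constant. If $b\ne0$, the same holds for $\kappa$.

(b) The module $\cV$ is torsion-free over $\C[\xi^{\pm1}]$. An element of $\cV$ which vanishes on all generic waves is zero.

(c) For $r\ge1$ and $t\ne0$, the operator $E^t$ has no eigenvector in $\Sym^r\cV$. If $b\ne0$, neither has $\partial$.

(d) If $b\ne0$ and $r\ge2$, the function $\Delta(\xi_1\cdots\xi_r,\kappa_1+\dots+\kappa_r)$ vanishes identically on no component of $\Gamma^r$, and $\Delta(E,\partial)$ is injective on $\Sym^r\cV$.}

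\medskip
{\bf Proof.} (a) By (\ref{Delta2}) the roots are given by $q=(\mu-1)/(\xi^n-\mu)$ with $\mu^l=\xi^b$. They are finite and distinct for generic $\xi$, since $b\ne ln$. A factor $\xi-\omega$ of $\Delta$ must divide $P_d$, so $\omega^d=1$ and $\omega\ne1$. Then $\omega^m=\omega^n\ne1$, and the coefficient of $\kappa^{l-1}$ in (\ref{Delta}) is nonzero at $\omega$, a contradiction. Since $\Delta(1,\kappa)=d\kappa^l$, a factor $\kappa-c$ must have $c=0$. But $\Delta(\xi,0)$ is not identically zero when $b\ne0$.

(b) If a prime of $\Lambda$ does not divide $\Delta$, then $J$ is injective modulo this prime, so the prime is not a zero divisor on $\cV$. By (a), $\cV$ therefore embeds in $\cV\otimes\C(\xi)$. As $\Delta$ has simple roots, this is the product of the function fields of the components of $\Gamma$. The embedding is evaluation on the generic waves.

(c), (d) By (b), $\cV^{\otimes r}$ embeds in the product of the function fields of the components of $\Gamma^r$. There $E$ acts as $\xi_1\cdots\xi_r$ and $\partial$ acts as $\kappa_1+\dots+\kappa_r$. So (c) follows from (a), and in (d) only the first assertion needs proof. If it failed, infinitely many translates of some component of $\Gamma$, in the group $\C^*\times\C$, would lie in $\Gamma$. That component would have an infinite stabilizer, and would be a coset of a connected one-dimensional algebraic subgroup. The only such subgroups are $\C^*\times\{0\}$ and $\{1\}\times\C$, and (a) excludes both. $\Box$

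\medskip
In the rest of this section and in the next one we assume $b\ne0$. Suppose that a symmetry $X$ satisfies $X(\cO)\subset\fm$. Then it induces an endomorphism of the $\Lambda$-module $\cV$. This is represented by a matrix $X_1(\xi,\kappa)$ over $\Lambda$, the linear part of $X(a_k(0))$ at $\bar a$. The matrix preserves $\ker J$. So for $\xi^n\ne1$ it multiplies the wave by a number $\Omega(\xi,\kappa)$, which is a regular function on this part of $\Gamma$. We call $\Omega$ the \emph{frequency} of $X$, and also write it as $\Omega(p,q)$.

\medskip
{\bf Proposition 2.} {\it Every symmetry $X$ maps $\cO$ into $\cO$. After subtraction of a multiple of $Z$, when $Z$ is defined, $X$ maps $\cO$ into $\fm$. If its frequency is then zero, $X=0$.}

\medskip
{\bf Proof.} Let $f\in\cA$ be irreducible with $f(\bar a)=0$. Apply Proposition 1(c) to its lowest-order term at $\bar a$. This shows that $f$ is not proportional to any of its proper shifts, and that $f$ does not divide $f'$. By the first property, only finitely many of the $X(a_k(i))$ have a pole along $f=0$. By the second, differentiation raises the order of such a pole by exactly one.

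Suppose that there is a pole, and let $\mu\ge1$ be the greatest order which occurs. By the linearized lattice, each $X(u_k(i))'$ has a pole of order at most $\mu$. Hence each $X(u_k(i))$ has a pole of order less than $\mu$. So the order $\mu$ is attained by some $X(a_0(i))$, and we take the largest such $i$. Then
\[
X(u_0(i))=X(a_0(i))+\dots+X(a_0(i+d-1))
\]
has a pole of order $\mu$, a contradiction. This proves the first assertion.

Let $c_k$ be the value of $X(u_k(i))$ at $\bar a$. It does not depend on $i$. A wave defines a solution of (\ref{lat}) over the dual numbers. Deform this solution to first order along $X$. We obtain a wave with the same $(\xi,\kappa)$ at the constant solution $\bar u_k+\varepsilon c_k$, where $\varepsilon^2=0$. The determinant (\ref{Delta}) for this solution must then vanish, so
\[
\sum_{k=0}^{l-1}c_k(1-\xi^{-m-kn})(\xi^n-1)^k\kappa^{l-1-k}=0
\]
on $\Gamma$. The degree in $\kappa$ is less than $l$, so this polynomial is zero by Proposition 1(a). Thus $c_k=0$ unless $m+kn=0$. The exception requires $n=1$ and $m\le0<b$, and it is removed by subtracting $c_{-m}Z$.

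Finally let $\Omega=0$. By Proposition 1(b), $X(\cO)\subset\fm^2$. If $X\ne0$, take the largest $r\ge2$ with $X(\cO)\subset\fm^r$. Then $X$ induces a nonzero map $\cV\to\Sym^r\cV$ commuting with $E$ and $\partial$. Its image is killed by $\Delta(E,\partial)$, contrary to Proposition 1(d). $\Box$

\medskip
{\bf Proposition 3.} {\it The flows $\partial_{\pm j}$ map $\cO$ into $\fm$. The frequency of $\partial_{\pm j}$ is $\beta_{\pm j}(p)-\beta_{\pm j}(q)$, where $\beta_j$ is a monic polynomial of degree $j$, and $\beta_{-j}$ is the principal part of $\Phi^{-j}$ at $y=0$.}

\medskip
{\bf Proof.} At $\bar a$ all the operators have constant coefficients and commute, so the flows vanish there. Write $y$ for the value of $H_i$ at $\bar a$. Then $(\cQ_i^j)_+=\beta_j(y)$ at $\bar a$. Let $\xi^ie^{\kappa x}\gamma(y)$ be the variation of $(\cQ_i^j)_+$ along the wave with $\rho=1$. Linearizing the first equation of (\ref{flows}) gives
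\[
\Omega=\beta_j(y+\kappa)-\beta_j(y)+\bigl(\kappa-(\xi^n-1)y\bigr)\gamma(y).
\]
For the negative flows write $y=E^n$ instead. At $\bar a$ we have $L^n=\Phi(y)$ and $C_j=\beta_{-j}(y)$. With $\gamma$ now the variation of $C_j$, equation (\ref{zc}) gives
\[
\Omega=\beta_{-j}(\xi^ny)-\beta_{-j}(y)+\bigl(\kappa-(\xi^n-1)y\bigr)\gamma(y).
\]
In both cases put $y=q$. $\Box$

\section{The symmetries of the lattices}

It remains to find which frequencies can occur. Let $X$ be a symmetry with $X(\cO)\subset\fm$.

Take $r$ points $(\xi_j,\kappa_j)$ of $\Gamma$ with $\xi_j^n\ne1$, and a wave $v_j$ at each of them. Let $e_1,\dots,e_r$ be commuting symbols with $e_j^2=0$ and $e_j'=\kappa_je_j$. For $I\subset\{1,\dots,r\}$ put
\[
e_I=\prod_{j\in I}e_j,\qquad \xi_I=\prod_{j\in I}\xi_j,\qquad \kappa_I=\sum_{j\in I}\kappa_j .
\]
Call the tuple \emph{non-resonant} if $\Delta(\xi_I,\kappa_I)\ne0$ whenever $|I|\ge2$. Such tuples are dense in $\Gamma^r$ by Proposition 1(d). For a non-resonant tuple the lattice has a unique solution
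\begin{equation}
a(i)=\bar a+\sum_{I\ne\emptyset}v_I\,\xi_I^i\,e_I,\qquad v_{\{j\}}=v_j .
\label{multi}
\end{equation}
Indeed, the equation for $v_I$ expresses $J(\xi_I,\kappa_I)v_I$ as a polynomial in the $\xi_j^{\pm1}$ and the $v_{I'}$ with $I'\subsetneq I$.

Let $\Omega_j=\Omega(\xi_j,\kappa_j)$. Both $X(a)$ and $\sum_j\Omega_je_j\,\partial a/\partial e_j$ solve the lattice linearized along (\ref{multi}), and they agree to first order in the $e_j$. By non-resonance they are equal. The coefficient of $e_I$ in this equality is
\begin{equation}
X_1(\xi_I,\kappa_I)v_I+\dots=\Bigl(\sum_{j\in I}\Omega_j\Bigr)v_I ,
\label{coef}
\end{equation}
where the dots stand for a polynomial in the $\xi_j^{\pm1}$, $\kappa_j$ and the $v_{I'}$ with $I'\subsetneq I$.

Now let a sequence of non-resonant tuples converge to a tuple with $\xi_j^n\ne1$ and $\xi_I^n\ne1$. Suppose that these $v_{I'}$ stay bounded while $v_I$ is unbounded. Along a subsequence, $v_I/\|v_I\|$ converges to a wave at the limit point $(\xi_I,\kappa_I)$. Dividing (\ref{coef}) by $\|v_I\|$, we find that in the limit
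\begin{equation}
\Omega(\xi_I,\kappa_I)=\sum_{j\in I}\Omega_j .
\label{add}
\end{equation}

\medskip
{\bf Proposition 4.} {\it For distinct points $p,s,q$ of a fibre of $\Phi$ over $\C^*$,
\begin{equation}
\Omega(p,s)+\Omega(s,q)=\Omega(p,q).
\label{cocycle}
\end{equation}
Moreover $\Omega(q,p)=-\Omega(p,q)$ for every admissible pair.}

\medskip
{\bf Proof.} Take the waves with $\rho=1$ for the pairs $(p,s)$ and $(s,q)$, with polynomials $\chi_1$ and $\chi_2$. By (\ref{pq}), the point $(\xi,\kappa)=(\xi_1\xi_2,\kappa_1+\kappa_2)$ corresponds to $(p,q)$. The equation for $v_{\{1,2\}}$ is (\ref{wave}) with the term
\[
S(y)=\chi_2(y)-\xi_1^{-b}\chi_2(\xi_1^ny)+\chi_1(y)-\xi_2^{-b}\chi_1(\xi_2^ny)
\]
added on the right. All its other terms vanish at $y=q$, so it is solvable only if $S(q)=0$.

We compute $S(q)$. We have $\xi_1^nq=pq/s$ and $\xi_2^nq=s$. Formula (\ref{wave}) and the relation $\xi^{-b}\phi(p)=\phi(q)$ give
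\[
\chi_1(q)=\frac{s\bigl(\phi(q)-\xi_1^{-b}\phi(pq/s)\bigr)}{(p-s)(s-q)}=\xi_1^{-b}\chi_2(pq/s),
\]
so two of the four terms cancel. L'H\^opital's rule applied to (\ref{wave}) gives
\[
\chi_2(q)=\frac{l\phi(q)}{(1+s)(1+q)},\qquad \chi_1(s)=\frac{l\phi(s)}{(1+p)(1+s)} .
\]
Since $\xi_2^{-b}\phi(s)=\phi(q)$, we obtain
\[
S(q)=\frac{l\,\phi(q)\,(p-q)}{(1+p)(1+s)(1+q)}\ne0 .
\]
Thus the equation for $v_{\{1,2\}}$ has no solution at this tuple. Hence $v_{\{1,2\}}$ is unbounded along any non-resonant sequence converging to it, and (\ref{add}) gives (\ref{cocycle}).

Let $D$ be the degree of $\Phi$. It equals $ln$ if $b>0$ and $d$ if $b<0$, so $D\ge2$. If $D\ge3$, add (\ref{cocycle}) to $\Omega(p,q)+\Omega(q,s)=\Omega(p,s)$. This gives $\Omega(s,q)+\Omega(q,s)=0$ on generic fibres, and hence for all admissible pairs.

The case $D=2$ occurs only for the Volterra lattice $(2,1,1)$, the dressing chain $(1,-1,1)$ and the Toda lattice $(1,0,2)$. Here we use three waves. Exchanging $p$ and $q$ replaces $(\xi,\kappa)$ by $(\xi^{-1},-\kappa)$.

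For the first two lattices $\Gamma$ is the graph $\kappa=K(\xi)$, where $K=\xi-\xi^{-1}$ and $K=(1-\xi)/(1+\xi)$ respectively. Write $\log u_0(i)=\sum\eta_I\xi_I^ie_I$ with $\eta_j=1$. By the lattice, $\kappa_I\eta_I$ equals $K(\xi_I)$ times the coefficient of $e_I$ in $u_0(0)$. Therefore
\[
\eta_{jk}=\frac{K(\xi_j\xi_k)}{\kappa_j+\kappa_k-K(\xi_j\xi_k)},\qquad
\eta_{123}=\frac{K(\xi_1\xi_2\xi_3)\,(1+\eta_{12}+\eta_{13}+\eta_{23})}{\kappa_1+\kappa_2+\kappa_3-K(\xi_1\xi_2\xi_3)} .
\]
With $t_j=(1+\xi_j)/(1-\xi_j)$, the first formula becomes $\eta_{jk}=-(1+t_jt_k)/2$ for the Volterra lattice and $\eta_{jk}=t_jt_k$ for the dressing chain.

Fix generic $\xi_1,\xi_2$ and let $\xi_3\to\xi_2^{-1}$, so that $t_3\to-t_2$. The $\eta_{jk}$ stay bounded. The sum $1+\eta_{12}+\eta_{13}+\eta_{23}$ tends to $(t_2^2-1)/2$ or $1-t_2^2$, which is not zero. The denominator of $\eta_{123}$ tends to zero. So $v_{\{1,2,3\}}$ is unbounded, and (\ref{add}) gives
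\[
\Omega(\xi_2,\kappa_2)+\Omega(\xi_2^{-1},-\kappa_2)=0 .
\]

For the Toda lattice, apply the Miura map $a_0(i)=r_{2i}+r_{2i+1}$, $a_1(i)=r_{2i-1}r_{2i}$ to this solution $r_i$ of the Volterra lattice. The image has the form (\ref{multi}) at the points $(\xi_j^2,\kappa_j)$, and such points cover the Toda curve $\kappa^2=(\xi-1)^2/\xi$. The coefficient of $e_I$ in $\log a_1(0)$ is $(1+\xi_I^{-1})\eta_I$. So the same limit argument applies. $\Box$

\medskip
{\bf Proposition 5.} {\it We have $\Omega(p,q)=g(p)-g(q)$, where $g$ is a polynomial if $b>0$, and is a polynomial plus a linear combination of the $\beta_{-j}$ if $b<0$.}

\medskip
{\bf Proof.} For generic $p$ put
\[
g(p)=\frac1D\sum_{q}\Omega(p,q),
\]
where the sum is over the other $D-1$ points of the fibre through $p$. This is the trace of a rational function, so it is rational in $p$. By Proposition 4, $g(p)-g(q)=\Omega(p,q)$. We may add to $g$ any rational function of $\Phi$.

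The number $\Omega$ is an eigenvalue of $X_1(\xi,\kappa)$. It is therefore bounded as long as $\xi^{\pm1}$ and $\kappa$ are bounded. By (\ref{pq}), this is so as long as $(p/q)^{\pm1}$ and $p-q$ are bounded. A fibre of $\Phi$ over $\C^*$ contains neither $0$ nor $\infty$. Hence the only possible poles of $g$ are $-1$, $0$ and $\infty$.

Let $p$ approach $y_0\in\{-1,0\}$, and consider those points $q$ of its fibre which also approach $y_0$. For them $p-q\to0$ and $|p/q|\to1$, so $g(p)-g(q)$ is bounded. Thus $g(p)$ differs by a bounded amount from the mean of $g$ over these points, $p$ included. That mean is a meromorphic function of $\Phi(p)$ near $\Phi(y_0)$. So the principal part of $g$ at $y_0$ is that of a polynomial in $\Phi^{-1}$ if $\Phi(y_0)=0$, and that of a polynomial in $\Phi$ if $\Phi(y_0)=\infty$.

Subtract a polynomial in $\Phi^{-1}$ to remove the pole at $-1$. If $b>0$, then $\Phi(0)=\infty$, and a polynomial in $\Phi$ removes the pole at $0$ without creating one at $-1$. If $b<0$, then $\Phi(0)=0$, and the principal part at $0$ is a linear combination of the $\beta_{-j}$. $\Box$

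\medskip
We can now state the main result.

\medskip
{\bf Theorem 1.} {\it Let $\gcd(n,m)=1$ and $b\ne0$. The space of all symmetries of the lattice (\ref{lat}) has the following basis.

(i) For $b>0$: the KP flows $\partial_j$, $j\ge1$, together with $Z$ if $n=1$ and $m\le0$.

(ii) For $b<0$: the KP flows $\partial_j$ with $j\ge1$ not divisible by $n-m$, together with the negative flows $\partial_{-j}$, $j\ge1$.

\noindent All the flows $\partial_{\pm j}$ commute.}

\medskip
{\bf Proof.} By Proposition 2 we may assume that $X(\cO)\subset\fm$. By Propositions 3 and 5, some combination of the $\partial_{\pm j}$ has the same frequency as $X$. By Proposition 2 it equals $X$. For $b<0$ the flows $\partial_{jd}$ vanish, so the listed symmetries span.

Consider a linear relation among them. Evaluation at $\bar a$ shows that $Z$ does not occur in it. The corresponding combination $g$ of the $\beta_{\pm j}$ is constant on generic fibres, so $g=h(\Phi)$ with $h$ rational. If $b>0$, then $g$ is finite at $0$. Hence $h$ is finite at $\infty$, and the polynomial $g$ is constant. If $b<0$, then $g$ is finite at $-1$, so $h$ is finite at $0$ and $g$ has no pole at $0$. Then no $\beta_{-j}$ occurs, and $g$ is either zero or a polynomial of degree divisible by $d$. In both cases the relation is trivial.

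The commutator of two of the flows maps $\cO$ into $\fm$ and has zero frequency, so it vanishes. $\Box$

\medskip
{\bf Remark.} Rationality was used only to prove that $X$ is regular at $\bar a$. So the theorem also holds for symmetries which are holomorphic functions of finitely many coordinates near $\bar a$.

\medskip
{\bf Example 4.1} The triple $(1,-2,2)$ gives the lattice
\[
u_0'=u_0(a_0-E^2a_0)+(E-1)a_1,\qquad a_1'=a_1(a_0-Ea_0),
\]
where $u_0=(1+E+E^2)a_0$. Here $b=-1$ and $d=3$. Its symmetries are spanned by $\partial_1,\partial_2,\partial_4,\partial_5,\dots$ and by the negative flows, the first of which is
\[
\partial_{-1}a_0(i)=\frac1{a_1(i-1)}-\frac1{a_1(i)},\qquad
\partial_{-1}a_1(i)=\frac{u_0(i-1)}{a_1(i-1)}-\frac{u_0(i)}{a_1(i+1)} .
\]

\section{Discrete symmetries of differential hierarchies}

We turn to Svinin's conjecture, and now allow any $b$. If $s_1$ and $s_2$ are invertible rational substitutions in finitely many fields and their derivatives, and these fields generate the lattice variables, then $\cF$ is finitely generated as a differential field. A Miura image of the lattice is a differential subfield of $\cF$, other than $\C$, which is mapped onto itself by some $E^t$ with $t\ge1$. The transformations in \cite{s1} are of this kind. So the question is which of these fields are finitely generated.

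\medskip
{\bf Proposition 6.} {\it Let $b>0$. The non-leading coefficients of
\begin{equation}
F_0,F_b,\dots,F_{(n-1)b},\qquad H_0,H_n,\dots,H_{(b-1)n}
\label{stair}
\end{equation}
satisfy one linear relation. After one of them is eliminated, the remaining $N=ln+b-1$ generate $\cF$ as a differential field and are differentially independent. In these variables the KP flows are polynomial evolution equations.}

\medskip
{\bf Proof.} The subleading coefficients in each of the two groups add up to $-P_{nb}(E)a_0(0)$. This is the linear relation.

By (\ref{F}), $F_i=T_iH_i+w(i+b)$ with a differential operator $T_i$. The last equation of (\ref{lat}) and (\ref{sq}) give
\begin{equation}
H_{i+b}\,w(i+b)=w(i+b)\,H_i,\qquad F_{i+n}=H_{i+b}T_i+w(i+b).
\label{move}
\end{equation}
Thus $T_i$ and $w(i+b)$ are found from $(F_i,H_i)$ by division on the right, and from $(F_{i+n},H_{i+b})$ by division on the left. So each of these two pairs is expressed rationally through the coefficients of the other and their derivatives.

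Label the vertex $(\alpha,\beta)$ of $\Z^2$ by $i=\alpha b+\beta n$. Attach $F_i$ to the edge going right from this vertex, and $H_i$ to the edge going up. The edges carrying (\ref{stair}) include a staircase running to the right and down, with period $(n,-b)$. We have shown that the lower and left sides of any unit square determine its upper and right sides, and conversely. By induction on the distance from the staircase, all $F_i$ and $H_i$ are expressed through (\ref{stair}). Their subleading coefficients determine $a_0$, because $P_n$ and $P_b$ are coprime. Then (\ref{F}) determines the other fields. So the $N$ coefficients generate $\cF$.

The extreme powers of $\xi$ in (\ref{Delta}) are $\xi^{-b}$ and $\xi^{ln-1}$, and both come only from the term $k=l-1$. Hence $\cV\otimes\C(\kappa)$ has dimension $N$ over $\C(\kappa)$. Choose $N$ elements of $\fm$ whose classes are independent over $\C[\kappa]$. All their derivatives have linearly independent classes in $\cV$, and so are algebraically independent. Thus $\cF$ has differential transcendence degree at least $N$, and the $N$ generators are differentially independent.

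Finally, at each vertex of the staircase, $\cQ_i$ is obtained from $\cQ_0=M_0^{1/d}$ by conjugation with products of the monic operators (\ref{stair}). Its coefficients are therefore differential polynomials in the generators, and so are the right-hand sides of (\ref{flows}) for these operators. $\Box$

\medskip
{\bf Proposition 7.} {\it Let $b\le0$. A finitely generated differential subfield of $\cF$ which is mapped onto itself by $E^t$, for some $t\ge1$, equals $\C$.}

\medskip
{\bf Proof.} For $\nu\in\Z$ use the window $\nu<i<\nu+d$. Let $\cF_\nu$ be the field generated by the coordinates
\[
a_0(i)\ \ (i\le\nu+d-1),\qquad a_k(i)\ \ (k\ge1,\ i\le\nu+kn),\qquad a_0^{(j)}(i)\ \ (\nu<i<\nu+d).
\]
Let $k\ge0$ and $i\le\nu+kn$. Since $ln\le d$, the terms $u_k(i)$, $u_{k+1}(i)$, $u_{k+1}(i+n)$, $R(i)$ and $R(i-m-kn)$ all lie in $\cF_\nu$. By (\ref{lat}), so does $u_k'(i)$. The derivatives $a_0'(i)$ with $i\le\nu$ are then found by descending from the window. Thus $\cF_\nu$ is a differential field. Also $\cF_\nu\subset\cF_{\nu+1}=E\cF_\nu$, and the union of these fields is $\cF$.

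A subfield as in the statement lies in some $\cF_\nu$. Being stable under $E^t$, it lies in all of them. Let $f$ belong to all $\cF_\nu$. It is a rational function of a finite set $\Sigma$ of coordinates for some fixed window. Let $h$ be their highest derivative order. A change of window does not raise this order. So $f$ is also a rational function of the set $\Sigma_\nu$ of those generators of $\cF_\nu$ which have order at most $h$.

For an element of $\cA$, call the class in $\cV$ of its difference from its value at $\bar a$ simply its class. The classes of the $a_k^{(j)}(0)$ with $j\le h$ generate a finitely generated $\C[\xi^{\pm1}]$-module. By Proposition 1(b) it is free, and we fix a basis. There is a constant $c$ such that the classes of $\Sigma$ involve only powers $\xi^i$ with $i\ge-c$, while those of $\Sigma_\nu$ involve only powers with $i\le\nu+c$. For $\nu<-2c$ their linear spans meet only in zero.

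Each of the two sets has linearly independent classes, being part of a system of coordinates. So the two sets together are algebraically independent, and $f$ is constant. $\Box$

\medskip
Combining Propositions 6 and 7 with Theorem 1, we obtain the following.

\medskip
{\bf Theorem 2.} {\it Let $\gcd(n,m)=1$. The following conditions are equivalent.

(i) $m+(l-1)n>0$.

(ii) The lattice (\ref{lat}) is the orbit of an invertible rational differential substitution in finitely many independent fields.

(iii) Some Miura image of the lattice is such an orbit.

\noindent When they hold, one can take $ln+b-1$ fields in which the KP flows form a polynomial hierarchy with discrete symmetries $s_1$ and $s_2$. Every autonomous rational evolution system in these fields which is invariant under $s_1$ and $s_2$ is a linear combination of the KP flows and, when it is defined, of $Z$.}

\medskip
{\bf Remark.} In characteristic zero, a differential subfield of a finitely generated differential field is finitely generated \cite[chapter II]{kolchin}. So a lattice with $b\le0$ is not a Miura image of such an orbit either. For $b\le0$ the shifts are still Darboux transformations of the differential operator $M_i$, but they are not local substitutions.

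\medskip
{\bf Example 5.1} Take the triple $(1,-1,3)$, for which $b=1$ and $N=3$. Then $H_0=\partial-r$ and $F_0=(\partial^2+U)H_0+W$, where
\[
r=a_0(0),\qquad U=a_1(1)-a_0'(1)-a_0(1)^2,\qquad W=a_2(1).
\]
By (\ref{move}) the shift is the substitution
\[
\tilde r=r+\frac{W'}{W},\qquad \tilde U=U+2\tilde r',\qquad \tilde W=W+U'+\tilde r''+2\tilde r\tilde r' .
\]
The second KP flow is a form of the Yajima--Oikawa system:
\[
\partial_2r=-r''+2rr'+U',\qquad \partial_2U=2W',\qquad \partial_2W=W''+2(rW)' .
\]
The rational evolution systems invariant under this substitution are exactly the linear combinations of the flows of this hierarchy and the translation of $U$.

\medskip
It remains to ask whether the group $\cG$ can be enlarged. Call a transformation \emph{regular} if it is an automorphism of the $\C$-algebra obtained from $\cA$ by inverting all $w(i)$, and commutes with $E$ and $\partial$. Such a transformation and its inverse are defined wherever the last field is nonzero.

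\medskip
{\bf Theorem 3.} {\it Let $\gcd(n,m)=1$ and $b\ne0$. Every regular transformation is an element of $\cG$, composed with a translation of $a_{-m}$ if $n=1$ and $m\le0<b$.}

\medskip
{\bf Proof.} A regular transformation $\theta$ sends $\bar a$ to a constant solution, and sends each wave to a wave with the same $(\xi,\kappa)$. The two determinants (\ref{Delta}) then agree, as in the proof of Proposition 2. After a translation of $a_{-m}$ we may therefore assume that $\theta$ fixes $\bar a$.

The $w(i)$ are pairwise non-proportional primes of $\cA$. So the units of the localized algebra, modulo constants, form a free $\Z[E^{\pm1}]$-module of rank one. Hence $\theta(w)=cE^jw^{\epsilon}$ with $\epsilon=\pm1$. Evaluation at $\bar a$ gives $c=1$, and after composing with $E^{-j}$ we may assume $j=0$.

Since $w'/w=(1-E^{-b})P_n(E)a_0$, the element $\theta(a_0)-\epsilon a_0$ is killed by $(1-E^{-b})P_n(E)$. By Proposition 1(c), an element of $\cO$ fixed by a nonzero power of $E$ is constant. Applying this twice, we see that $\theta(a_0)-\epsilon a_0$ is constant.

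Let $\epsilon=1$. Then $\theta(a_0)=a_0$, because $\theta$ fixes $\bar a$. If $\theta(u_k)=u_k$, then (\ref{lat}) shows that $\theta(u_{k+1})-u_{k+1}$ is fixed by $E^n$. It is therefore constant, and so zero. Thus $\theta$ is the identity.

Let $\epsilon=-1$. Then $\theta(u_0)\in\cA$. If $\theta(u_k)\in\cA$, then $(E^n-1)\theta(u_{k+1})\in\cA$ by (\ref{lat}). The $w(i)$ with the largest $i$ in a denominator of $\theta(u_{k+1})$ would give a pole which cannot cancel, so $\theta(u_{k+1})\in\cA$. By induction $\theta(w)=w^{-1}$ lies in $\cA$, which is false. $\Box$

\section{Conclusion}

For the lattices of \cite{s1} with $b>0$, the discrete group determines the hierarchy: up to a constant translation, the KP flows are the only rational flows compatible with it. These are also exactly the lattices which are discrete symmetries of a differential hierarchy in finitely many fields. For $b<0$ no such substitution exists, and the symmetry algebra gains precisely the negative flows.

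Three questions are not settled here. We have not classified the symmetries for $b=0$, where the last field does not depend on $x$. We have not considered symmetries with explicit dependence on $i$ or $x$. Finally, Theorem 3 does not cover birational transformations with poles away from the divisors $w(i)=0$.

\end{document}
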